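\documentclass[11pt,letterpaper,dvipsnames]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem,xcolor}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=MidnightBlue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RCC}{\mathsf{R}^{\mathsf{cc}}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\XOR}{\textup{\textsc{xor}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZO}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cert}{\mathrm{cert}}
\newcommand{\List}{\mathrm{List}}
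\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\mbox{}\vspace{12mm}
\begin{center}
{\huge Direct Sums Fail for Parity Decision Trees}\\[1cm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{1em}

\begin{abstract}\noindent
Does solving $k$ instances of a problem take $\Omega(k)$ times as many parity queries as solving one? We show that it need not, answering a question of Besselman, G\"o\"os, Guo, Maystre, and Yuan. For randomised parity decision trees, the cost per instance can drop (1)~\emph{almost quadratically} for a total function; and (2)~\emph{exponentially} for a partial function, which is the largest possible drop. We also sharpen their direct sum theorem for product distributions, and extend it to a class of distributions for which the remaining loss is nearly optimal.
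\end{abstract}

\vspace{3em}
\setcounter{tocdepth}{1}
\tableofcontents
\thispagestyle{empty}
\setcounter{page}{0}
\newpage

\section{Introduction}

The \emph{direct sum} problem asks whether computation gets cheaper in bulk:
\begin{center}
\textit{Can $k$ unrelated instances be solved for much less than $k$ times the price of one?}
\end{center}
For ordinary randomised decision trees they cannot~\cite{JKS10}. For distributional communication complexity they sometimes can~\cite{GKR16,RS18}. Besselman, G\"o\"os, Guo, Maystre, and Yuan~\cite{BGGMY24} raised the problem for randomised parity decision trees, which lie between these two models. They proved direct sum theorems in two special cases and left the general case open. We settle it.

\paragraph{Parity decision trees.}
A parity decision tree accesses its input $x\in\F_2^n$ through adaptive queries $\ip{a}{x}=\sum_i a_ix_i \bmod 2$. For a total or partial boolean function $f$, let $\D(f)$ be the least depth of such a tree computing $f$. Let $\R(f)$ be the least worst-case depth of a randomised tree that errs with probability at most $1/3$ on each input in the domain. For a distribution $\mu$ on the domain, let $\D_\epsilon(f,\mu)$ be the least depth of a deterministic tree with error at most $\epsilon$ under $\mu$, and let $\D^\times(f)$ be the maximum of $\D_{1/3}(f,\mu)$ over product distributions. Finally, put $f^k(x^1,\dots,x^k)\coloneqq(f(x^1),\dots,f(x^k))$. A tree for $f^k$ succeeds only if all $k$ answers are right.

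\begin{question}[\cite{BGGMY24}]\label{q:main}
Is $\R(f^k)\geq\Omega(k)\cdot\R(f)$ for all $f$ and $k$?
\end{question}

The strongest positive results known to us are the two main theorems of~\cite{BGGMY24}:
\begin{equation}\label{eq:known}
\R(f^k)\geq\Omega(k)\cdot\disc(f)
\qquad\text{and}\qquad
\R(f^k)\geq\Omega(k/\log n)\cdot\D^\times(f).
\end{equation}
Here $\disc$ is the discrepancy lower bound. We show that the answer to Question~\ref{q:main} is no (Section~\ref{sec:first}), and we strengthen the second inequality in~\eqref{eq:known} (Section~\ref{sec:second}).

\subsection{First result: Counterexamples to direct sum}\label{sec:first}

Our main result is that the direct sum property fails, even for total functions.

\begin{restatable}{theorem}{ThmTotal}\label{thm:total}
For infinitely many $n$, there are a total function $F\colon\ZO^n\to\ZO$ and a number $k=n^{\Theta(1)}$ such that
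\[
\R(F)\geq\Omega(\log^2 n/\log\log n)\qquad\text{while}\qquad \R(F^k)\leq O(k\log n).
\]
\end{restatable}

For partial functions the gap is exponential, and the tree that solves the $k$ instances needs neither randomness nor adaptivity.

\begin{restatable}{theorem}{ThmPartial}\label{thm:partial}
For infinitely many $n$, there is a partial $n$-bit boolean function $f$ such that
\[
\R(f)=\Theta(\log n)\qquad\text{while}\qquad \D(f^k)\leq O(k\log\log n)\quad\text{for all }k\geq\sqrt n.
\]
\end{restatable}

No larger drop is possible. The discrepancy argument of~\cite{BGGMY24} and standard boosting give the following bound, which we prove in Appendix~\ref{app:optimal}.

\begin{restatable}{lemma}{LemOptimal}\label{lem:optimal}
Every non-constant partial function $f$ satisfies $\R(f^k)\geq\Omega(k)\cdot(1+\log\R(f))$.
\end{restatable}

Thus $\Omega(k\log\R(f))$ is the optimal direct sum theorem for general partial functions.

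\subsection{Second result: Direct sum for decomposable distributions}\label{sec:second}

Call a distribution on $\F_2^n$ \emph{$m$-decomposable} if it is the law of a sum of independent random vectors whose support sizes add up to at most $m$. A product distribution is $2n$-decomposable, and so is each of its linear images.

\begin{restatable}{theorem}{ThmPositive}\label{thm:positive}
Let $\mu$ be an $m$-decomposable distribution on the domain of a total or partial function $f$, and suppose that $D\coloneqq\D_{1/3}(f,\mu)\geq1$. Then, for every $k\geq 1$,
\[
\R(f^k)\geq\Omega(k)\cdot\frac{D}{\log(2m/D)}.
\]
\end{restatable}

\begin{corollary}\label{cor:product}
If $f$ is an $n$-bit function with $\D^\times(f)\geq1$, then $\R(f^k)\geq\Omega(k)\cdot\D^\times(f)/\log(4n/\D^\times(f))$.
\end{corollary}

This improves the second inequality in~\eqref{eq:known} whenever $\D^\times(f)\geq n^{1-o(1)}$. When $\D^\times(f)=\Omega(n)$ it loses only a constant factor. Previously, a constant loss was known for product distributions of bounded bias~\cite{BGGMY24}.

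\paragraph{Comparison of the two results.}
The lower bound in Theorem~\ref{thm:partial} is proved for an $m$-decomposable distribution with $m=n^{\Theta(1)}$. For that distribution, $\R(f^k)\leq O(kD\log\log m/\log m)$. So the loss in Theorem~\ref{thm:positive} is necessary up to a factor of $O(\log\log m)$.

\subsection{A by-product: XOR functions}

Let $\RCC(F\circ\XOR)$ be the public-coin communication complexity of $(u,v)\mapsto F(u+v)$. It is at most $2\R(F)$. In the deterministic setting, the two corresponding measures are polynomially related for total functions~\cite{HHL18}. Our construction shows that the randomised analogue is false.

\begin{restatable}{theorem}{ThmXor}\label{thm:xor}
For infinitely many $n$, there is a total $n$-bit function $F$ with $\R(F)\geq\Omega(\log n)$ and $\RCC(F\circ\XOR)\leq O(\log\log n)$.
\end{restatable}

This does not exclude a relation that loses $\mathrm{polylog}(n)$ factors, as in the linear sketching conjecture~\cite{KMSY18}.

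\subsection{Related work}

\paragraph{Decision trees.}
The closest work is~\cite{BGGMY24}, and our proof of Theorem~\ref{thm:positive} builds on theirs. Harms and Riazanov~\cite{HR24} showed that $\R(f^k)$ can be \emph{larger} than $k\cdot\R(f)$ by a factor of $\Omega(\log k)$. For ordinary decision trees, recent work characterises amortised query complexity~\cite{Sur26} and proves a direct sum theorem for the logarithm of tree size~\cite{ABB26}.

\paragraph{Communication complexity.}
Amortised savings are known for deterministic protocols, both for partial functions~\cite{FKNN95} and, by a constant factor, for total functions~\cite{MS25}. Exponential savings in the distributional setting follow from~\cite{BR14,GKR16,RS18}. Our examples are not derived from these. The idea of decoding a sum of sources, rather than the sources themselves, goes back to K\"orner and Marton~\cite{KM79}.

\paragraph{From partial to total functions.}
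Theorem~\ref{thm:total} uses the cheat sheets of Aaronson, Ben-David, and Kothari~\cite{ABK16}, filled with fully linear PCPs~\cite{ALMSS98,BBCGI19}. This combination is due to Gavinsky~\cite{Gav26}; see also~\cite{LeG26,WW26}. We need in addition a zero-knowledge proof. Its design follows the ``locks'' of Kilian, Petrank, and Tardos~\cite{KPT97} and the ``MPC in the head'' paradigm~\cite{IKOS07}, using bivariate secret sharing~\cite{BGW88}. Our locks are stifling gadgets~\cite{CMSS23}, and we analyse them as in the randomised lifting theorems of~\cite{PS25,BI24}.

\subsection{Open questions}

We do not know whether a total function can have an exponential gap, or whether the logarithm in Corollary~\ref{cor:product} can be removed altogether. The deterministic direct sum question of~\cite{BGGMY24} remains open for total functions. Theorem~\ref{thm:partial} shows that their bound $\D(f^k)\geq k\cdot\D(f)^{1/2}$ does not extend to partial functions.

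\section{Technical overview}

\paragraph{Warm-up: Two noise vectors.}
Choose $m$ random vectors in $\F_2^d$, where $d\approx 2^q$ and $m=d\cdot\mathrm{poly}(q)$. We hide a bit $b$ in the input
\[
x=b\cdot\sigma+a+a',
\]
where $\sigma$ is a fixed \emph{signal} vector and the \emph{noise} vectors $a,a'$ are picked from our list. A set of $q$ parity queries has only $qd$ bits of description, which is too few to control more than a small fraction of the $m$ noise vectors. As a result, $x$ looks uniform to every tree of depth $q$.

Now take $k\approx d/\log q$ instances with different signals $\sigma_1,\dots,\sigma_k$, and \emph{add them up}. The noise in the sum is an unordered set of at most $2k$ vectors from the list. Describing it takes $O(k\log(m/k))=O(k\log q)$ bits. The $d$ bits of the sum therefore suffice to recover all $k$ hidden bits. The saving arises because we never learn which noise vector belongs to which instance. To make all instances belong to the same function, each input contains $k$ independent encodings of $b$, one per signal. We use the $i$-th encoding of the $i$-th instance.

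\paragraph{Why a cheat sheet is not enough.}
The usual way to make a function total is to let the hidden value point to a proof that the promise holds. Here this fails, since a single instance that breaks the promise ruins the sum for all the others. We must discard such instances \emph{before} decoding. We therefore attach a second proof that sits at a known location and reveals nothing about $b$ to a shallow tree. Checking it to error $1/k$ costs $O(\log k)$ queries per instance. To keep this overhead below the cost of one instance, we use $2r$ noise vectors in place of two.

\paragraph{Where the logarithm comes from.}
For Theorem~\ref{thm:positive}, we draw each summand of $\mu$ twice and then pick one of the two samples. Given the samples, the input is uniform on an affine space, and the extraction argument of~\cite{BGGMY24} applies. We then show that a typical leaf of the extracted tree is described by the values of a few exceptional summands. These also form an unordered set, which gives $\log(m/D)$ in place of $\log m$.

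\paragraph{Notation.}
Logarithms are in base two, and distances between distributions are in total variation. We often restrict a query, viewed as a linear form, to a subspace $W$. The following fact, which also underlies~\cite{BGGMY24}, is used three times.

\begin{observation}\label{obs:pivot}
Let $\bm z$ be uniform on an affine space $o+W$, and suppose that some adaptively chosen queries to $\bm z$ have been answered. If the next query $a$ is, on $W$, outside the span of the earlier queries, then $\ip{a}{\bm z}$ is a uniform bit given the earlier answers. Otherwise some sum $a'$ of $a$ and earlier queries vanishes on $W$, and $\ip{a}{\bm z}$ is determined by $\ip{a'}{o}$ and the earlier answers.
\end{observation}

\section{Counterexamples part I: a partial function}\label{sec:partial}

This section proves the following theorem.
\ThmPartial*

We give the construction in the generality needed for Section~\ref{sec:total}. Fix a sufficiently large integer $\ell$ and an integer $1\leq r\leq\ell$, and set
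\[
k\coloneqq2^\ell,\quad q\coloneqq r\ell,\quad c\coloneqq2\lceil\log q\rceil,\quad s\coloneqq40r\lceil\log q\rceil,\quad d\coloneqq ks,\quad m\coloneqq q^7d,\quad V\coloneqq\F_2^d.
\]
We will hide $c$ bits so that one instance costs more than $q$ queries, while $k$ instances cost $s$ queries each. Note that $s\leq q\leq d$ and $q^7\leq m/k\leq q^8$.

\subsection{Step 1: Choosing the noise and the signals}

Given vectors $a_{t,j}\in V$ for $t\in[r]$ and $j\in[m]$, let $\nu$ be the law of $\sum_{t\in[r]}a_{t,\bm j_t}$, where the indices $\bm j_t\in[m]$ are independent and uniform.

\begin{lemma}\label{lem:noise}
The vectors $a_{t,j}$ can be chosen so that, for every linear map $L$ on $V$ of rank at most $q$, the distribution $L(\nu)$ is within distance $q^{-2}$ of uniform on the image of $L$.
\end{lemma}
\begin{proof}
Every such map factors through a surjection $V\to\F_2^q$, so it suffices to treat these surjections. Fix one, call it $L$, and choose the $rm$ vectors independently and uniformly. Let $\bm\delta$ be the distance of $L(\nu)$ from uniform, and let $\bm\kappa$ be its collision probability. Two distinct index tuples give the same value under $L$ with probability $2^{-q}$, so $\E[\bm\kappa]\leq m^{-r}+2^{-q}$. By Cauchy--Schwarz, $\bm\delta\leq\frac12\sqrt{2^q\bm\kappa-1}$. Since $m^r\geq q^72^q$, Jensen's inequality gives
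\[
\E[\bm\delta]\leq\tfrac12\sqrt{2^q/m^r}\leq\tfrac12q^{-2}.
\]
Changing one vector changes $\bm\delta$ by at most $1/m$. By McDiarmid's inequality,
\[
\Pr[\bm\delta>q^{-2}]\leq\exp\Big({-\frac{2\,(q^{-2}/2)^2}{rm\cdot m^{-2}}}\Big)=\exp\Big({-\frac{q^3d}{2r}}\Big)<2^{-qd}.
\]
There are at most $2^{qd}$ maps $L$, so a union bound finishes the proof.
\end{proof}

Fix such vectors. Let $B_j\subseteq V$ be the set of all sums of at most $j$ of them.

\begin{lemma}\label{lem:signal}
There are linear maps $S_1,\dots,S_k\colon\F_2^c\to V$ such that $\sum_iS_ib^i\notin B_{4kr}$ for every non-zero tuple $(b^1,\dots,b^k)\in(\F_2^c)^k$.
\end{lemma}
\begin{proof}
We have $|B_{4kr}|\leq\binom{rm}{\leq4kr}\leq(m/k)^{4kr}\leq q^{32kr}$. If the maps are uniformly random, then $\sum_iS_ib^i$ is uniform in $V$ for each non-zero tuple. So they fail with probability at most $2^{kc}q^{32kr}2^{-d}<1$.
\end{proof}

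\subsection{Step 2: Easy together, hard alone}

\begin{definition}\label{def:encoding}
We say that $x=(x_1,\dots,x_k)\in V^k$ is an \emph{encoding} of $b\in\F_2^c$ if
\[
x_i=S_ib+z_i+z_i'\qquad\text{for all }i\in[k],
\]
where all $z_i,z_i'$ lie in the support of $\nu$. Let $\mu_b$ be the law of $x$ when the $z_i,z_i'$ are drawn independently from $\nu$.
\end{definition}

\begin{lemma}\label{lem:decode}
Let $I\subseteq[k]$, and for each $i\in I$ let $x^i$ be an encoding of $b^i$. Then the vector $\sum_{i\in I}x^i_i\in V$ determines $(b^i)_{i\in I}$. It can be read with $d=ks$ non-adaptive parity queries.
\end{lemma}
\begin{proof}
The vector lies in $\sum_{i\in I}S_ib^i+B_{2kr}$. By Lemma~\ref{lem:signal}, these sets are disjoint for different tuples. Each coordinate of the vector is a parity of input bits.
\end{proof}

Taking $I=\{1\}$ shows that $x$ encodes at most one value. We denote it by $g(x)$.

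\begin{lemma}\label{lem:hide}
For every $b$ and every randomised parity tree of depth at most $q$, the output distribution under $\mu_b$ is within distance $2/q$ of the output distribution under a uniform input from $V^k$.
\end{lemma}
\begin{proof}
Every non-empty leaf is an affine space $U$ of some codimension $j\leq q$. It suffices to show that $\mu_b(U)\geq(1-2/q)2^{-j}$ for every such $U$. Write $U=\{x:\sum_iL_ix_i=y\}$, where the images of the linear maps $L_i\colon V\to\F_2^j$ together span $\F_2^j$.

Some $j$ or fewer of these images already span $\F_2^j$. A sum of independent uniform elements of those images is uniform. By Lemma~\ref{lem:noise}, the law $P$ of $\sum_iL_i\bm z_i$ is therefore within distance $jq^{-2}\leq1/q$ of uniform. Equivalently, $\varphi(u)\coloneqq\min\{1,2^jP(u)\}$ has average at least $1-1/q$. The sum $\sum_iL_i\bm z'_i$ is an independent sample from $P$. Putting $y'\coloneqq y+\sum_iL_iS_ib$, and using $\alpha\beta\geq\alpha+\beta-1$ for $\alpha,\beta\in[0,1]$, we get
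\[
\mu_b(U)=\sum_uP(u)P(u+y')\geq2^{-2j}\sum_u\big(\varphi(u)+\varphi(u+y')-1\big)\geq(1-2/q)\,2^{-j}.\qedhere
\]
\end{proof}

\subsection{Step 3: Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Take $r=1$, and let $f(x)$ be the first bit of $g(x)$. The input length is $n=kd=k^2s$. Hence $q=\ell=\Theta(\log n)$, $s=O(\log\log n)$, and $k\leq\sqrt n$.

Let $\mu$ be the average of the distributions $\mu_b$. By Lemma~\ref{lem:hide}, a tree of depth $q$ is correct under $\mu$ with probability at most $1/2+2/q$. So $\R(f)\geq\D_{1/3}(f,\mu)>q$. Conversely, $x_1$ determines $f(x)$ and takes at most $2^cm^2$ values, so $O(\log m)=O(\log n)$ random parities identify it.

Given $k'\geq k$ instances, we apply Lemma~\ref{lem:decode} to groups of at most $k$ of them. This takes $\lceil k'/k\rceil\cdot ks\leq2k's$ queries.
\end{proof}

As claimed in Section~\ref{sec:second}, the distribution $\mu$ is $(2^c+2km)$-decomposable. Its summands are the signal $(S_i\bm b)_{i\in[k]}$ and the $2k$ noise vectors.

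\section{Counterexamples part II: a total function}\label{sec:total}

We now remove the promise.
\ThmTotal*

We keep the parameters of Section~\ref{sec:partial}. An input to $F$ will be a triple $(x,\pi,y)$. Here $x\in V^k$, the string $\pi$ is a zero-knowledge proof that $x$ is an encoding, and $y$ is a cheat sheet. Both proofs are checked using a standard test, which we prove in Appendix~\ref{app:facts}.

\begin{restatable}{lemma}{LemQuadratic}\label{lem:quadratic}
Let a vector $z$ and a matrix $M$ be given by fixed positions of the input. Consider a system of equations over $\F_2$, each equating a quadratic polynomial in $z$ with an affine function of the input. There is a test making four parity queries that always accepts if $M=zz^\top$ and all equations hold, and otherwise rejects with probability at least $1/4$.
\end{restatable}

\subsection{Step 1: Sharing a witness}

Let $K$ be the smallest field of characteristic two with more than $20q$ elements, and let $\Lambda\coloneqq K\setminus\{0\}$. We write elements of $K$ as bit strings in a fixed basis.

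\paragraph{Witnesses.}
Consider tuples $w$ consisting of a vector $b\in K^c$ and vectors $u_{i,t},u'_{i,t}\in K^m$ for $i\in[k]$ and $t\in[r]$. Let $\Phi(w)$ be the list of the following quantities:
\begin{enumerate}[noitemsep]
\item the vectors $S_ib+\sum_{t,j}(u_{i,t,j}+u'_{i,t,j})\,a_{t,j}$ for $i\in[k]$;
\item the values $b_j^2+b_j$ for $j\in[c]$;
\item for each vector $u$ among the $u_{i,t},u'_{i,t}$, the value $1+\sum_ju_j$ and all products $u_ju_{j'}$ with $j\neq j'$.
\end{enumerate}
Thus $\Phi\colon K^e\to K^{e'}$ is a polynomial map of degree two, with $e,e'\leq k^{O(1)}$. The last two items vanish exactly when $b$ is boolean and each $u$ is a standard basis vector. Let $\bar x\in K^{e'}$ be $x$ padded with zeros. Then $x$ is an encoding if and only if $\Phi(w)=\bar x$ for some $w\in K^e$. We call such a $w$ a \emph{witness}.

\paragraph{Shares.}
For $\lambda\in\Lambda$, a \emph{share} $v_\lambda$ is a bit string that lists a boolean matrix $M_\lambda$ and the coefficients of two univariate polynomials $\Row_\lambda,\Col_\lambda$. These have degree at most $2q$ and coefficients in $K^e\times K^{e'}$. Write $\Row_\lambda(0)=(p_\lambda,h_\lambda)$. We call a pair $(\lambda,\lambda')\in\Lambda^2$ \emph{consistent} if
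\begin{enumerate}[noitemsep,label=(\alph*)]
\item $\Row_\lambda(\lambda')=\Col_{\lambda'}(\lambda)$;
\item $M_\lambda=p_\lambda p_\lambda^\top$, where $p_\lambda$ is read as a vector of bits;
\item $\Phi(p_\lambda)+\bar x=\lambda h_\lambda$.
\end{enumerate}
Each bit of $\Phi(p_\lambda)$ is a quadratic polynomial in the bits of $p_\lambda$. So Lemma~\ref{lem:quadratic} can test whether a given pair is consistent.

Given $x$ and a witness $w$, we generate \emph{honest shares} as follows. All choices are uniform subject to the stated conditions.
\begin{enumerate}[noitemsep]
\item Choose $p(X,Y)$ with coefficients in $K^e$, individual degrees at most $q$, and $p(0,0)=w$.
\item Choose $h(X,Y)$ with coefficients in $K^{e'}$, individual degrees at most $2q$, and
\begin{equation}\label{eq:h}
X\cdot h(X,0)=\Phi(p(X,0))+\bar x.
\end{equation}
This is possible because the right side has degree at most $2q$ and vanishes at $X=0$.
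\item For $G\coloneqq(p,h)$, set $\Row_\lambda\coloneqq G(\lambda,Y)$ and $\Col_\lambda\coloneqq G(X,\lambda)$, and define $M_\lambda$ by (b).
\end{enumerate}
For honest shares, every pair is consistent. For the converse we use the case $\delta=1/10$ of the bivariate testing theorem of Polishchuk and Spielman.

\begin{theorem}[\cite{PS94}]\label{thm:ps}
Let $\Lambda$ be a finite subset of a field, with $|\Lambda|\geq10\Delta$ for an integer $\Delta\geq1$. For $\lambda\in\Lambda$, let $R_\lambda$ and $C_\lambda$ be univariate polynomials of degree at most $\Delta$. Suppose that $R_\lambda(\lambda')\neq C_{\lambda'}(\lambda)$ for less than a $1/100$ fraction of the pairs in $\Lambda^2$. Then some polynomial $G$ of individual degrees at most $\Delta$ satisfies $G(\lambda,\lambda')=R_\lambda(\lambda')$ for all but a $1/50$ fraction of the pairs.
\end{theorem}

\begin{lemma}[Soundness]\label{lem:sound}
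If $x$ is not an encoding, then for any shares at least a $1/100$ fraction of the pairs are inconsistent.
\end{lemma}
\begin{proof}
Suppose that fewer pairs are inconsistent. Identify $K^{e+e'}$ with an extension field of $K$, and apply Theorem~\ref{thm:ps} with $\Delta=2q$ to obtain $G=(p,h)$. If $\Row_\lambda\neq G(\lambda,Y)$, then these polynomials differ on at least $9/10$ of $\Lambda$. So this happens for at most a $1/45$ fraction of the points $\lambda$. Condition (c) fails for less than a $1/100$ fraction of the points. Hence
\[
\Phi(p(X,0))+\bar x+X\cdot h(X,0)
\]
vanishes at more than $|\Lambda|/2>4q$ points. Its degree is at most $4q$, so it is identically zero. Setting $X=0$ shows that $p(0,0)$ is a witness for $x$.
\end{proof}

The next lemma says that $q$ honest shares can be simulated by \emph{affine} functions of $x$. This matters because our simulator can only access $x$ through parities.

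\begin{lemma}[Zero knowledge]\label{lem:zk}
There is a randomised procedure that, without seeing $x$, answers each of up to $q$ distinct requests $\lambda\in\Lambda$ with an $\F_2$-affine map $x\mapsto v_\lambda(x)$. For every $x$ and witness $w$, the strings $v_\lambda(x)$ are jointly distributed as the corresponding honest shares. This holds even if each request depends on $x$ and on the strings returned earlier.
\end{lemma}
\begin{proof}
The procedure first samples $(p,h)$ as for honest shares, but with $w$ replaced by $0$ and $\bar x$ replaced by $\Phi(0)$. Given requests $\lambda_1,\lambda_2,\dots$, let $Z_j(X)\coloneqq\prod_{i\leq j}(1+X/\lambda_i)$. Define scalar polynomials by $\psi_0\coloneqq0$ and
\[
\psi_j(X,Y)\coloneqq\psi_{j-1}(X,Y)+\gamma_jZ_{j-1}(X)Z_{j-1}(Y),
\]
where $\gamma_j\in K$ is chosen so that $\psi_j(\lambda_j,0)=1/\lambda_j$. This is possible because $Z_{j-1}(\lambda_j)\neq0$ and $Z_{j-1}(0)=1$. The answer to $\lambda_j$ is the share at $\lambda_j$ of the pair
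\[
(p,\tilde h_j),\qquad\text{where}\quad\tilde h_j\coloneqq h+(\Phi(0)+\bar x)\,\psi_j.
\]
It is affine in $x$, since $M_{\lambda_j}$ depends only on $p$.

The probability of any transcript of an adaptive strategy is the probability that a certain fixed sequence of requests receives certain answers. So it suffices to consider a fixed sequence $\lambda_1,\dots,\lambda_j$ with $j\leq q$. For $i\leq j$, the polynomials $\psi_i$ and $\psi_j$ have the same row and column at $\lambda_i$. Thus all $j$ answers are shares of the single pair $(p,\tilde h_j)$. We now turn this pair into an honest one without changing these shares.

First, $p'\coloneqq p+wZ_j(X)Z_j(Y)$ has the honest distribution, and it has the same rows and columns as $p$ at $\lambda_1,\dots,\lambda_j$. Condition on $p$. Then $\tilde h_j$ is uniform among the polynomials of individual degrees at most $2q$ with a certain fixed restriction $\tilde\eta(X)=\tilde h_j(X,0)$. An honest second component would instead have restriction $\eta(X)\coloneqq(\Phi(p'(X,0))+\bar x)/X$. Since $\psi_j(\lambda_i,0)=1/\lambda_i$, we have
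\[
\lambda_i\tilde\eta(\lambda_i)=\Phi(p(\lambda_i,0))+\bar x=\lambda_i\eta(\lambda_i)\qquad\text{for all }i\leq j.
\]
Therefore $h'\coloneqq\tilde h_j+(\eta(X)+\tilde\eta(X))Z_j(Y)$ has the same rows and columns as $\tilde h_j$ at $\lambda_1,\dots,\lambda_j$. It is uniform subject to $h'(X,0)=\eta(X)$, so $(p',h')$ has the honest distribution.
\end{proof}

\subsection{Step 2: Locking the shares}

One parity query can involve every share, so Lemma~\ref{lem:zk} does not yet apply to parity trees. We fix this by storing each share in a \emph{lock}. A lock is a triple $(\alpha,v^0,v^1)$ with $\alpha\in\ZO$, and its \emph{content} is $v^\alpha$. A \emph{random lock} with content $v$ is obtained by choosing one of three \emph{types} uniformly and outputting, accordingly,
\[
(0,v,\bm u),\qquad(1,\bm u,v),\qquad\text{or}\qquad(\bm\alpha,v,v),
\]
where $\bm u$ and $\bm\alpha$ are uniform. Given its type $\theta$, the lock is uniform on a coset $o_\theta(v)+W_\theta$, where $o_\theta$ is affine and $W_\theta$ does not depend on $v$. The three spaces $W_\theta$ together span all coordinates of the lock. Hence each non-zero linear form is non-zero on $W_\theta$ for at least one $\theta$.

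\begin{lemma}\label{lem:locks}
Let $T$ be a parity tree of depth $t$ on inputs $(x,\pi)$, where $\pi=(\pi_\lambda)_{\lambda\in\Lambda}$ consists of locks. There is a randomised procedure that adaptively \emph{opens} locks and makes at most $t$ parity queries, each involving only $x$ and the contents of opened locks. For every $x$ and all contents, it opens at most $3t$ locks in expectation, and it outputs a leaf distributed as the leaf that $T$ reaches on independent random locks with these contents.
\end{lemma}
\begin{proof}
The procedure samples the type of a lock when it opens it. Let $W_{\mathrm{open}}$ be the direct sum of the spaces $W_\theta$ of the opened locks. Some queries of $T$ are marked as \emph{pivots}, and we maintain that the pivots are linearly independent on $W_{\mathrm{open}}$. A new query $a$ is handled as follows.
\begin{enumerate}[noitemsep]
\item If $a$ is independent of the pivots on $W_{\mathrm{open}}$, mark it as a pivot and answer with a fair coin.
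\item Otherwise, let $a'$ be the unique sum of $a$ and some pivots that vanishes on $W_{\mathrm{open}}$. If $a'$ involves an unopened lock, open one such lock and return to step 1.
\item If $a'$ involves no unopened lock, evaluate it on $x$ and the offsets $o_\theta(v)$ of the opened locks. This takes one parity query. Infer the answer to $a$.
\end{enumerate}
When a lock is opened, $a'$ is non-zero on its space $W_\theta$ with probability at least $1/3$. By the uniqueness of $a'$, the query $a$ then becomes a pivot. So each query opens at most three locks in expectation.

For correctness, fix the types of all locks. The input is then uniform on a coset of the direct sum $W$ of all their spaces. In step 3, the form $a'$ vanishes on $W$. So the pivots span all earlier queries on $W$, and each new pivot is outside this span. By Observation~\ref{obs:pivot}, every answer has the correct conditional distribution.
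\end{proof}

\subsection{Step 3: The function}

Let $\pi=(\pi_\lambda)_{\lambda\in\Lambda}$ be a list of locks, and let $v$ be the list of their contents, read as shares. Call $(x,\pi)$ \emph{perfect} if every pair in $\Lambda^2$ is consistent. By Lemma~\ref{lem:sound}, $x$ is then an encoding, so $g(x)$ is defined. Put
\[
\cert(\pi)\coloneqq(v,zz^\top),\qquad\text{where }z\coloneqq(\pi,v).
\]
The cheat sheet $y=(y_b)_{b\in\F_2^c}$ has one cell of length $|\cert(\pi)|$ for each $b$.

\begin{definition}\label{def:F}
Let $F(x,\pi,y)\coloneqq1$ if $(x,\pi)$ is perfect and $y_{g(x)}=\cert(\pi)$. On all other inputs, let $F(x,\pi,y)\coloneqq0$.
\end{definition}

The input length satisfies $k\leq n\leq k^{O(1)}$, so $\ell=\Theta(\log n)$. We have two tests, each making $O(1)$ parity queries.

\begin{description}
\item[Filter.] Choose $(\lambda,\lambda')$ uniformly, query the bits $\alpha$ of the two locks, and test the pair for consistency using Lemma~\ref{lem:quadratic}. The filter always accepts a perfect $(x,\pi)$. By Lemma~\ref{lem:sound}, it rejects with probability at least $1/400$ if $x$ is not an encoding.
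\item[Cell test for $b$.] Read $y_b$ as a pair $(v,M)$, and let $z=(\pi,v)$. Apply Lemma~\ref{lem:quadratic} to the following equations: each $v_\lambda$ is the content $v^0+\alpha(v^0+v^1)$ of its lock, and all pairs of shares in $v$ are consistent. These are quadratic in $z$ and affine in $x$. The test always accepts if $(x,\pi)$ is perfect and $y_b=\cert(\pi)$. Otherwise it rejects with probability at least $1/4$.
\end{description}

\begin{lemma}\label{lem:upper}
We have $\R(F^k)\leq O(k(s+\ell))$.
\end{lemma}
\begin{proof}
Run the filter $O(\ell)$ times on each instance. A rejected instance is not perfect, so we output $0$ for it. Except with probability $1/10$, the $x$-part of every surviving instance is an encoding. In that case Lemma~\ref{lem:decode}, with $I$ the set of survivors, finds all the values $g(x^i)$ using $ks$ queries. For each survivor, run the cell test for $g(x^i)$ a further $O(\ell)$ times, and output $1$ if it always accepts. This adds at most $1/10$ to the total error.
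\end{proof}

\begin{lemma}\label{lem:lower}
We have $\R(F)>q/100$.
\end{lemma}
\begin{proof}
Define a distribution $\cD_0$ as follows. Choose $\bm b$ uniformly and $\bm x\sim\mu_{\bm b}$, and fix a witness for $\bm x$. Let $\bm\pi$ consist of independent random locks containing honest shares, and let $\bm y$ be uniform. Define $\cD_1$ in the same way, except that $\bm y_{\bm b}=\cert(\bm\pi)$. Then $F=1$ always holds under $\cD_1$, while $F=0$ with probability $1-o(1)$ under $\cD_0$. Let $T$ be a deterministic tree of depth at most $q/100$. It suffices to show that its leaf distributions under $\cD_0$ and $\cD_1$ are within distance $1/10$.

\medskip\noindent\emph{The tree must find the cell.}
For a leaf $u$, consider the span of the queries leading to $u$. Let $\List(u)$ be the set of $b$ such that some element of this span involves the cell $y_b$ and no other cell. It may also involve $x$ and $\pi$. Elements for different $b$ are linearly independent, so $|\List(u)|\leq q$.

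Fix $b,x,\pi,y_b$, and let the other cells be uniform. The probability of reaching $u$ is either $0$ or $2^{-j}$, where $j$ is the rank of the queries restricted to the other cells. It is non-zero exactly when all the implied equations that avoid the other cells are satisfied. If $b\notin\List(u)$, these equations do not involve $y_b$. So each pair $(b,u)$ with $b\notin\List(u)$ is equally likely under $\cD_0$ and $\cD_1$. The distance we seek is therefore at most
\[
\epsilon\coloneqq\Pr\nolimits_{\cD_0}[\bm b\in\List(\bm u)],\qquad\text{where $\bm u$ is the leaf reached.}
\]

\noindent\emph{The tree cannot find the cell.}
We simulate $T$ under $\cD_0$ with access only to $\bm x$. Sample $\bm y$, substitute it into $T$, and run the procedure of Lemma~\ref{lem:locks}. Abort if it tries to open more than $q$ locks. By Markov's inequality, this happens with probability at most $3/100$. Supply the contents of the opened locks using Lemma~\ref{lem:zk}, which does not change the distribution of the run. The contents are now affine functions of $x$, so each query of the procedure is one parity query to $x$. Output the list of the resulting leaf, or the empty list after an abort.

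This is a randomised parity tree on $V^k$ of depth at most $q$. Its output has at most $q$ elements and contains $\bm b$ with probability at least $\epsilon-3/100$. If its input were uniform and independent of $\bm b$, that probability would be at most $q2^{-c}\leq1/q$. By Lemma~\ref{lem:hide}, we conclude that $\epsilon\leq3/100+1/q+2/q<1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Take $r=\lceil\ell/\log\ell\rceil$. Then $s=O(\ell)$ and $q\geq\ell^2/\log\ell$. Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower}, recalling that $\ell=\Theta(\log n)$.
\end{proof}

\section{Direct sum for decomposable distributions}\label{sec:positive}

We turn to our positive result. This section does not use the parameters fixed above.
\ThmPositive*

Let $\mu$ be the law of $\sum_t\bm Z_t$, where the $\bm Z_t$ are independent and have total support size at most $m$. We sample from $\mu$ in two stages. First draw two independent copies $\bm Z_t^0,\bm Z_t^1$ of each summand, and let $\bm\rho$ be the list of all these pairs. Then let $\bm x\coloneqq\sum_t\bm Z_t^{\bm\beta_t}$ for uniform bits $\bm\beta_t$. Given $\bm\rho$, the input $\bm x$ is uniform on a coset of
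\[
W_{\bm\rho}\coloneqq\mathrm{span}\{\bm\Delta_t\}_t,\qquad\text{where }\bm\Delta_t\coloneqq\bm Z_t^0+\bm Z_t^1.
\]
For a deterministic tree $T$, let $\rk(T)$ be the expected rank, on $W_{\bm\rho}$, of the queries that $T$ makes on $\bm x$. This plays the role of the skew cost in~\cite{BGGMY24}.

\subsection{Step 1: Extracting one instance}

The first step is the extraction argument of~\cite{BGGMY24}, with subcubes replaced by affine spaces.

\begin{lemma}\label{lem:extract}
Suppose that a tree $T$ of depth $h$ computes $f^k$ with error $\epsilon$ under $\mu^k$. Then some randomised tree $\cT$ computes $f$ with error at most $\epsilon$ under $\mu$ and satisfies $\E_{\bm T\sim\cT}[\rk(\bm T)]\leq h/k$.
\end{lemma}
\begin{proof}
For $i\in[k]$, define a randomised tree $\cT_i$ on input $x^i$. It samples $\bm\rho^j$ for all $j\neq i$, puts $W^{-i}\coloneqq\bigoplus_{j\neq i}W_{\bm\rho^j}$, and walks down $T$. If the current query is independent of the earlier ones on $W^{-i}$, it answers with a fair coin. Otherwise, it forms a sum $a'$ of the current query and earlier queries that vanishes on $W^{-i}$. The contribution of the other instances to $a'$ is known from the $\bm\rho^j$. So it queries the $i$-th block of $a'$ on $x^i$ and infers the answer. At a leaf, it outputs the $i$-th bit of the label.

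Sample $(\bm\rho^i,\bm x^i)$ as above. By Observation~\ref{obs:pivot}, the joint law of $\bm\rho^1,\dots,\bm\rho^k$, $\bm x^i$, and the leaf is the same as in a real run of $T$ on $\mu^k$. In particular, $\cT_i$ has error at most $\epsilon$.

Let $Q$ be the span of the queries leading to the leaf, restricted to $\bigoplus_jW_{\bm\rho^j}$. Let $Q_i\subseteq Q$ consist of the forms that vanish on $W^{-i}$. The queries made by $\cT_i$ have rank at most $\dim Q_i$ on $W_{\bm\rho^i}$, and $\E[\dim Q_i]$ is the same in the simulation as in the real run. The spaces $Q_1,\dots,Q_k$ are linearly independent, so $\sum_i\dim Q_i\leq h$. Hence $\E[\dim Q_i]\leq h/k$ for some $i$, and we take $\cT\coloneqq\cT_i$.
\end{proof}

\subsection{Step 2: Low rank implies few typical leaves}

\begin{lemma}\label{lem:count}
For every deterministic tree $T$ and every integer $1\leq j\leq m$, there is a set $\cL$ of at most $2^j(em/j)^{2j}$ leaves such that $\bm x\sim\mu$ reaches a leaf outside $\cL$ with probability at most $3\,\rk(T)/(2j)$.
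\end{lemma}
\begin{proof}
We follow the path of $\bm x$ while gradually revealing $\bm\rho$. We maintain a set $P$ of indices $t$ whose pairs $(\bm Z_t^0,\bm Z_t^1)$ are fully revealed, together with $|P|$ \emph{pivot} queries. The matrix of inner products between the pivots and the vectors $\bm\Delta_t$ for $t\in P$ will always be invertible.

Given the next query $a$, let $a'$ be the unique sum of $a$ and some pivots that is orthogonal to $\bm\Delta_t$ for all $t\in P$. We \emph{inspect} the indices $t\notin P$ in increasing order, revealing the two bits $\ip{a'}{\bm Z_t^0}$ and $\ip{a'}{\bm Z_t^1}$.
\begin{itemize}[noitemsep]
\item If the two bits differ, we stop inspecting. We add $t$ to $P$, reveal its pair, make $a$ a pivot, and reveal the answer to $a$. The matrix stays invertible, since replacing $a$ by $a'$ makes it block triangular.
\item If the two bits agree for every $t\notin P$, then $a'$ vanishes on $W_{\bm\rho}$. The value $\ip{a'}{\bm x}=\sum_t\ip{a'}{\bm Z_t^0}$ is known, and so is the answer to $a$.
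\end{itemize}
On $W_{\bm\rho}$, the pivots form a basis for the span of the queries made so far. This has two consequences. First, the final set $P$ has expected size $\rk(T)$. Second, by Observation~\ref{obs:pivot}, the answers to the pivots are fair coins independent of $\bm\rho$. So, given everything revealed so far, the vectors $\bm Z_t^0,\bm Z_t^1$ for $t\notin P$ are independent and identically distributed. Each is a copy of $\bm Z_t$ conditioned on the bits revealed for $t$.

Before an inspection of $t$, \emph{predict} the value of $\ip{a'}{\bm Z_t^0}$ that is more likely under this conditional law, breaking ties towards $0$. Let $\delta\leq1/2$ be the probability of the other value. Call the inspection a \emph{surprise} if either of the two bits differs from the prediction. This has probability $2\delta-\delta^2$. The index $t$ joins $P$ with probability $2\delta(1-\delta)\geq\frac23(2\delta-\delta^2)$. Summing over all inspections, the expected number of surprises is at most $\frac32\rk(T)$.

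Let $J\supseteq P$ be the set of indices that cause at least one surprise. By Markov's inequality, $|J|>j$ with probability at most $3\,\rk(T)/(2j)$. The leaf is determined by the two sets
\[
\{(t,\bm Z_t^0):t\in J\}\qquad\text{and}\qquad\{(t,\bm Z_t^1):t\in J\},
\]
together with the answers to the pivots. Indeed, from these we can replay the process, using the predicted bit whenever we inspect an index outside $J$. Both sets lie in a fixed universe of size at most $m$. So at most $\binom{m}{\leq j}^2\,2^j\leq2^j(em/j)^{2j}$ leaves arise with $|J|\leq j$. Let $\cL$ consist of these leaves.
\end{proof}

\subsection{Step 3: Conclusion}

A tree with few leaves can be made shallow. We prove this standard fact in Appendix~\ref{app:facts}.

\begin{restatable}{lemma}{LemBalance}\label{lem:balance}
Let $\cL$ be a non-empty set of leaves of a parity tree. There is a randomised parity tree of depth $O(1+\log|\cL|)$ that, on every input whose leaf lies in $\cL$, finds that leaf with probability at least $9/10$.
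\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By repetition and averaging, some deterministic tree of depth $h=O(\R(f^k))$ computes $f^k$ with error at most $1/10$ under $\mu^k$. Put $j\coloneqq\lceil15h/k\rceil$. Since $D\geq1$, the function $f$ is non-constant, so $\R(f^k)=\Omega(k)$ by Lemma~\ref{lem:optimal}. Hence $j=O(\R(f^k)/k)$, and it suffices to prove that $D/j=O(\log(2m/D))$.

The support of $\mu$ spans at most $m$ dimensions, so $D\leq m$ and $\log(2m/D)\geq1$. We may therefore assume that $j<D$. Sample a tree from the distribution given by Lemma~\ref{lem:extract}. Take the set $\cL$ given for it by Lemma~\ref{lem:count}, search for the leaf using Lemma~\ref{lem:balance}, and output its label. The total error under $\mu$ is at most
\[
\frac1{10}+\frac{3h}{2jk}+\frac1{10}\leq\frac3{10}.
\]
Fixing the randomness gives $D\leq Cj\log(2m/j)$ for an absolute constant $C$. That is,
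\[
D/j\leq C\log(2m/D)+C\log(D/j).
\]
Since $C\log(D/j)\leq D/(2j)+O(1)$, the theorem follows.
\end{proof}

Corollary~\ref{cor:product} is the case $m=2n$, with one summand for each coordinate.

\section{Separation: \texorpdfstring{$\RCC$ vs.\ $\R$}{Rcc vs. R}}

Two communicating players can exploit the cheap noise of Section~\ref{sec:partial} even on a single instance.
\ThmXor*

\begin{proof}
Let $F$ be the function of Definition~\ref{def:F} with $r=1$. Lemma~\ref{lem:lower} gives $\R(F)=\Omega(\log n)$. For the upper bound, it suffices to find $g(x)$ with probability $9/10$ whenever $x$ is an encoding. The players then run the cell test for the value found a constant number of times. If $(x,\pi)$ is not perfect, this test rejects with high probability whichever value they use.

We find $g(x)$ by correlated sampling, in the style of~\cite{BR14}. Since $|B_0|=1$ and $|B_{2k}|\leq2^{ks}$, there is an even $j\leq2k-2$ with $|B_{j+2}|\leq2^s|B_j|$. Let Alice hold $u$ and Bob hold $v$, where $u+v=x_1\in S_1b+B_2$ and $b=g(x)$. They publicly sample $\lceil10\cdot2^d/|B_j|\rceil$ uniform points of $V$. Except with probability $e^{-10}$, one of these lies in $u+B_j$. Alice selects the first such point $\bm z$.

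Bob lists the sampled points that lie in $\bigcup_{b'}(v+S_1b'+B_{j+2})$. His list contains $\bm z$ and has expected size at most $11\cdot2^{c+s}$. So a random hash of $\bm z$ with $c+s+O(1)$ bits lets him identify $\bm z$ with probability at least $0.95$. The sets $v+S_1b'+B_{j+2}$ are disjoint by Lemma~\ref{lem:signal}, and $\bm z$ lies in the one with $b'=b$. Bob sends $b$ to Alice. The total cost is $O(c+s)=O(\log\log n)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Optimality of the exponential gap}\label{app:optimal}

\LemOptimal*
\begin{proof}
Choose a $0$-input and a $1$-input of $f$, and draw each instance uniformly from these two. The value of $f^k$ is then uniform, so a tree with error $1/3$ needs at least $\frac23\cdot2^k$ leaves. Thus $\R(f^k)=\Omega(k)$. Now let
\[
\beta\coloneqq\min_\mu\max_a\big|\E_{\bm x\sim\mu}[(-1)^{f(\bm x)+\ip{a}{\bm x}}]\big|>0,
\]
where $\mu$ ranges over distributions on the domain. By the minimax theorem, some distribution over parities and their negations agrees with $f$ with probability at least $(1+\beta)/2$ on every input in the domain. A majority vote gives $\R(f)=O(\beta^{-2})$.

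Let $\mu$ attain the minimum. Under $\mu^k$, the XOR of the $k$ values of $f$ has correlation at most $\beta^k$ with every parity. A $\pm1$-valued parity tree of depth $h$ has Fourier $\ell_1$-norm at most $2^h$, since the indicator of each leaf has norm at most one. So $h=\R(f^k)$ satisfies $1/3\leq2^h\beta^k$. This gives $\R(f^k)\geq\frac k2\log\R(f)-O(k)$, which together with $\R(f^k)=\Omega(k)$ proves the lemma.
\end{proof}

\subsection{Two standard facts}\label{app:facts}

\LemQuadratic*
\begin{proof}
This is the Hadamard test of~\cite{ALMSS98}. For uniform $\bm u,\bm u'$, use three queries to check that $\ip{\bm u}{z}\ip{\bm u'}{z}=\bm u^\top M\bm u'$. If $M\neq zz^\top$, the check fails with probability at least $1/4$. Next replace each monomial $z_iz_j$ in the equations by $M_{ij}$, which makes them affine, and use one query to check a random sum of them. If $M=zz^\top$ and some equation is violated, this check fails with probability $1/2$.
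\end{proof}

\LemBalance*
\begin{proof}
Given two or more candidate leaves, some node of the tree lies above at least one third and at most two thirds of them. The inputs that reach a node form an affine space. So a binary search finds the leaf with $O(\log|\cL|)$ queries of the form ``does $x$ lie in this affine space?'' A decision tree with $h$ such queries can be simulated to error $\epsilon$ with $O(h+\log(1/\epsilon))$ parity queries. This is the noisy-tree simulation of~\cite{FPRU94,Nis93,HR24}, stated for parity trees in~\cite[Appendix~A.4]{BGGMY24}.
\end{proof}

\end{document}
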